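\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}

\begin{document}

\title[The Matsumoto--Yor process as a temperature]{The Matsumoto--Yor process as a temperature on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Bougerol, the radial part of Brownian motion at the bottom of the spectrum on the hyperbolic space of dimension $q$, shifted by $\log q$, converges to the logarithm of the Matsumoto--Yor process, and this limit is Markov. A short self-contained proof is given. One formula yields both the law of the radial part and the conditional law behind the Markov property. The asymptotic analysis of spherical functions is replaced by the limit $(1-x/n)^n\to e^{-x}$.
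\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We give a short proof of the main theorem of Bougerol \cite[Theorem 3.10]{Bougerol}, which concerns the Matsumoto--Yor process
$$\eta_t=\int_0^t e^{2B_s-B_t}\,ds,\qquad t\geq 0,$$
of a real Brownian motion $B$. Let $\xi^0$ be the Brownian motion at the bottom of the spectrum on the hyperbolic space $\HH_q$, started at $o$. The theorem says that $d(o,\xi^0_t)-\log q$ converges in distribution to $\log\eta_t$ as $q\to\infty$, and that $\eta$ is a Markov process.

The idea is to regard $\cosh d(o,\cdot)$ as an energy. In suitable coordinates $(b,z)\in\R\times\R^{q-1}$ it equals $\cosh b+|z|^2/2$. We realize the radial part of $\xi^0$ through a process $(B_t,Z_t)$ with two properties. First, given $B$, the coordinates of $Z_t$ are independent centered Gaussian variables of variance $\eta_t$. So $\eta_t$ is a temperature, and the energy is close to $q\eta_t/2$. This is the convergence. Second, given the past of the energy, $(B_t,Z_t)$ follows Lebesgue measure conditioned on the present energy. So in the limit $B_t$ has the Gibbs law, proportional to $e^{-\cosh b/\eta_t}\,db$, which involves the past only through $\eta_t$. This gives the Markov property.

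In \cite{Bougerol} the convergence is obtained from a Brownian motion on a solvable group, an average over rotations and the law of large numbers. The Markov property is then attributed to that of the approximating processes, a step which needs an argument (see Remark \ref{rem_limit}). The conditional law of $B_t$, which supplies one, is derived there together with the generator from the asymptotics of spherical functions. These rest on the Harish-Chandra expansion, the $c$-function, a limit to the Toda Hamiltonian adapted from Shimeno \cite{Shimeno}, and Montel's theorem. None of this analysis is needed here.

The auxiliary process, the average over rotations and the use of the law of large numbers are Bougerol's ideas. We prove again what we need of them, without the solvable group, and for the convergence alone the gain is only in length and in uniformity in time. The real simplification is that the same change of measure, written in the coordinates $(b,z)$, also gives the conditional law in closed form, so that the rest follows by dominated convergence. We do not treat the spaces of higher rank or the trees studied in \cite{Bougerol}.

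The other ingredients are classical. The kernel that appears is that of the Abel transform (see Koornwinder \cite{Koornwinder}), and its limit is an instance of the equivalence of ensembles (see Diaconis and Freedman \cite{DF}). Gaussian conditioning at a fixed time underlies Gruet's formula for the heat kernel (see \cite[Section 3]{MY3}). Deducing a Markov property from a conditional law is the method of Rogers and Pitman \cite{RP}.

\section{The Matsumoto--Yor process}

Throughout, $B$ is a standard real Brownian motion with $B_0=0$, and
$$A_t=\int_0^te^{2B_s}\,ds,\qquad \eta_t=e^{-B_t}A_t,\qquad \G_t=\sigma(\eta_s,\ s\leq t).$$
Pitman \cite{Pitman} proved that $2\max_{s\leq t}B_s-B_t$ is a Bessel process of dimension three. Matsumoto and Yor \cite{MY1,MY2} found the exponential analogue: $\eta$ is Markov for $(\G_t)$, and the conditional law of $B_t$ given $\G_t$ is $\Lambda(\eta_t,\cdot)$, where
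$$\Lambda(a,db)=\frac{e^{-\cosh b/a}}{2K_0(1/a)}\,db,\qquad
K_\lambda(x)=\frac12\int_\R e^{\lambda b-x\cosh b}\,db,$$
for $a,x>0$. The function $K_\lambda$ is the Macdonald function. Other proofs are given by Baudoin \cite{Baudoin} and by Chhaibi and Defosseux \cite{CD}; they do not address the limit $q\to\infty$. We use none of these results, and those of Matsumoto and Yor just quoted will come out of the proof.

We need one elementary identity. Fix $T>0$, and let $\eta'$ be built from $B'_s=B_{T+s}-B_T$ as $\eta$ is built from $B$. Splitting the integral at $T$ gives
\begin{equation}\label{split}
\eta_{T+s}=e^{-B'_s}\,\eta_T+e^{B_T}\,\eta'_s,\qquad s\geq0.
\end{equation}

\section{Brownian motion on hyperbolic space}

\subsection{The hyperboloid and its coordinates}

Let $q\geq2$ and $\rho=(q-1)/2$. We take
$$\HH_q=\{p\in\R^{q+1};\ p_0^2-p_1^2-\cdots-p_q^2=1,\ p_0>0\},$$
with the metric induced by $-dp_0^2+dp_1^2+\cdots+dp_q^2$ and the origin $o=(1,0,\ldots,0)$. Put $u(p)=p_0=\cosh d(o,p)$. The rotations of $(p_1,\ldots,p_q)$ are isometries which fix $o$, and their orbits are the level sets of $u$.

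The horocyclic coordinates $(b,x)\in\R\times\R^{q-1}$ are defined by
$$p_0-p_1=e^{-b},\qquad p_0+p_1=e^b+e^{-b}|x|^2,\qquad (p_2,\ldots,p_q)=e^{-b}x.$$
The origin is $(0,0)$, and substitution shows that the metric is $db^2+e^{-2b}|dx|^2$. Hence the volume $m$ and the Laplacian are
\begin{equation}\label{laplacian}
dm=e^{-2\rho b}\,db\,dx,\qquad \Delta=\partial_b^2-2\rho\,\partial_b+e^{2b}\Delta_x .
\end{equation}
Now set $z=e^{-b/2}x$. The proof rests on the two relations
\begin{equation}\label{energy}
u=\cosh b+\tfrac12|z|^2,\qquad e^{\rho b}\,dm=db\,dz .
\end{equation}

\subsection{The ground state process}

The Brownian motion $\xi$ on $\HH_q$ is the diffusion with generator $\Delta/2$ started at $o$. Its law is invariant under rotations. Let $\varphi_0$ be the unique smooth rotation invariant function with $\Delta\varphi_0=-\rho^2\varphi_0$ and $\varphi_0(o)=1$. The Brownian motion at the bottom of the spectrum, or infinite Brownian loop \cite{ABJ}, is the Doob transform $\xi^0$ of $\xi$ by $\varphi_0$. That is, on each interval $[0,T]$ its law has density $e^{\rho^2T/2}\varphi_0(\xi_T)$ with respect to that of $\xi$.

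By \eqref{laplacian}, $\Delta e^{\rho b}=-\rho^2e^{\rho b}$. The average of $e^{\rho b}$ over the rotations thus has the properties that define $\varphi_0$, and so equals $\varphi_0$ (this is Harish-Chandra's formula). Consequently, for every rotation invariant measure $\mu$ on $\HH_q$,
\begin{equation}\label{average}
\int e^{\rho b}\,d\mu=\int\varphi_0\,d\mu .
\end{equation}

\subsection{The energy process}

Let $W^1,W^2,\ldots$ be independent standard Brownian motions, independent of $B$, and let $W=(W^1,\ldots,W^{q-1})$. Let $S_t$ be the point of $\HH_q$ with horocyclic coordinates $(B_t,X_t)$, where $X_t=\int_0^te^{B_s}\,dW_s$, and put
$$U_t=u(S_t)=\cosh B_t+\tfrac12e^{-B_t}|X_t|^2 .$$
The dependence on $q$ is left implicit. Given $B$, the coordinates of $X$ are independent centered Gaussian martingales of variance $A_t$. Those of $Z_t=e^{-B_t/2}X_t$ therefore have variance $\eta_t$, as announced.

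For $v>1$, let $\Lambda_q(v,db)$ be the probability measure proportional to
$$\Big(1-\frac{\cosh b}{v}\Big)^{\rho-1}\mathbf 1_{\{\cosh b<v\}}\,db .$$
We write $\Lambda_qg(v)=\int g(b)\,\Lambda_q(v,db)$, and likewise for $\Lambda$.

\begin{proposition}\label{prop}
The processes $(U_t)$ and $(\cosh d(o,\xi^0_t))$ have the same law. For $T>0$, the conditional law of $B_T$ given $(U_t,\ t\leq T)$ is $\Lambda_q(U_T,\cdot)$.
\end{proposition}

\begin{proof}
Let $F\geq0$ be a bounded measurable function of a continuous path on $[0,T]$. The finite measure
$$\mu(dp)=e^{\rho^2T/2}\,\E\big[F(u(\xi));\ \xi_T\in dp\big]$$
is rotation invariant, because $u$ and the law of $\xi$ are. By the Cameron--Martin theorem, under the probability $e^{-\rho B_T-\rho^2T/2}\cdot\P$ the processes $B_t+\rho t$ and $W_t$, $t\leq T$, are independent standard Brownian motions. By It\^o's formula and \eqref{laplacian}, $S$ then has the law of $\xi$ on $[0,T]$. Returning to $\P$, we get
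\begin{equation}\label{key}
\E\big[F(U);\ S_T\in dp\big]=e^{\rho b(p)}\,\mu(dp).
\end{equation}
Take total masses and use \eqref{average}. This gives
$$\E[F(U)]=\int\varphi_0\,d\mu=\E[F(u(\xi^0))],$$
which is the first assertion.

Since $B_T$ has a density, and so has $X_T$ given $B$, formula \eqref{key} shows that $\mu$ has a density with respect to $m$. Averaging this density over the rotations, we may write $d\mu=f(u)\,dm$. By \eqref{energy}, the measure \eqref{key} is therefore
$$f\big(\cosh b+\tfrac12|z|^2\big)\,db\,dz .$$
Use polar coordinates for $z\in\R^{2\rho}$. Under the measure $F(U)\cdot\P$, the pair $(B_T,U_T)$ then has density
$$c_q\,f(v)\,(v-\cosh b)^{\rho-1}\mathbf 1_{\{\cosh b<v\}}$$
at $(b,v)$, where $c_q$ is a constant. Whatever $F$ is, this function of $b$ is a multiple of the density of $\Lambda_q(v,\cdot)$. Hence, for bounded measurable $g$,
\begin{equation}\label{cond}
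\E[F(U)\,g(B_T)]=\E[F(U)\,\Lambda_qg(U_T)].
\end{equation}
This is the second assertion.
\end{proof}

\begin{remark}
For $q=3$ the law $\Lambda_q(\cosh r,\cdot)$ is uniform on $[-r,r]$, like the conditional law in Pitman's theorem. The link between that theorem and $\HH_3$ is due to Bougerol and Jeulin \cite{BJ}.
\end{remark}

\subsection{The limit of infinite dimension}

We can now prove Bougerol's theorem, together with the conditional law.

\begin{theorem}\label{main}
When $q\to\infty$, the process $(d(o,\xi^0_t)-\log q)_{t>0}$ converges in distribution to $(\log\eta_t)_{t>0}$, for the topology of uniform convergence on compact subsets of $(0,\infty)$. For $T>0$, the conditional law of $B_T$ given $\G_T$ is $\Lambda(\eta_T,\cdot)$, and $\eta$ is a time homogeneous Markov process.
\end{theorem}

\begin{proof}
Given $B$, the process $M_t=|X_t|^2-2\rho A_t$ is a martingale, and $|X_T|^2/A_T$ is a chi-square variable with $2\rho$ degrees of freedom. Doob's inequality gives $\E[\sup_{t\leq T}M_t^2\mid B]\leq16\rho A_T^2$. Therefore
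\begin{equation}\label{lln}
\sup_{t\leq T}\Big|\frac{U_t}{\rho}-\eta_t\Big|
=\frac1\rho\,\sup_{t\leq T}\Big|\cosh B_t+\tfrac12e^{-B_t}M_t\Big|\longrightarrow0
\end{equation}
in probability. For $r_t=d(o,S_t)$ we have $|e^{r_t}-2U_t|\leq1$, and $2\rho/q\to1$. So $e^{r_t}/q\to\eta_t$ in the same sense. As $\eta$ is continuous and positive on $(0,\infty)$, we may take logarithms, and the convergence in distribution follows from Proposition \ref{prop}.

Next, suppose that $v_q/\rho\to a\in(0,\infty)$. Then
$$\Big(1-\frac{\cosh b}{v_q}\Big)^{\rho-1}\mathbf 1_{\{\cosh b<v_q\}}\longrightarrow e^{-\cosh b/a},$$
and for large $q$ the left side is at most $e^{-\cosh b/(2a)}$, since $1-y\leq e^{-y}$. By dominated convergence, $\Lambda_qg(v_q)\to\Lambda g(a)$ for bounded measurable $g$. Now apply \eqref{cond} to the functional $F(U/\rho)$, with $F\geq 0$ bounded and continuous on $C([0,T])$. Along a subsequence on which \eqref{lln} holds almost surely, we obtain in the limit
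$$\E[F(\eta)\,g(B_T)]=\E[F(\eta)\,\Lambda g(\eta_T)].$$
Thus $B_T$ has law $\Lambda(\eta_T,\cdot)$ given $\G_T$.

Finally, in \eqref{split} the pair $(B',\eta')$ is independent of $(B_t,\ t\leq T)$ and has the law of $(B,\eta)$. So the conditional law of $(\eta_{T+s})_{s\geq0}$ given $\G_T$ is a function of $\eta_T$ alone, and this function does not depend on $T$. This is the Markov property.
\end{proof}

\begin{remark}\label{rem_limit}
The Markov property does not pass to limits in general, even for continuous real processes. If $\varepsilon$ is a random sign, then $\varepsilon(|t-1|+1/n)$ is Markov, since its value at any time determines $\varepsilon$. Its uniform limit $\varepsilon|t-1|$ is not Markov. See Lowther \cite{Lowther} for conditions on the drifts which exclude such behavior.
\end{remark}

\subsection{Generator of the limit}

The two complements to the theorem in \cite[Propositions 3.11 and 3.13]{Bougerol} now follow directly.

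\begin{corollary}[Matsumoto and Yor \cite{MY1}]
For $\lambda\in\R$ and $t>0$,
$$\E[e^{\lambda B_t}\mid\G_t]=\frac{K_\lambda(1/\eta_t)}{K_0(1/\eta_t)},$$
and the generator of $R_t=\log\eta_t$, on $C^2$ functions with compact support, is
$$L=\frac12\frac{d^2}{dr^2}+\Big(\frac{d}{dr}\log K_0(e^{-r})\Big)\frac{d}{dr}.$$
\end{corollary}

\begin{proof}
The first formula is the Laplace transform of $\Lambda(\eta_t,\cdot)$. Since $R_t=\log A_t-B_t$, we have $dR_t=-dB_t+e^{B_t-R_t}\,dt$. For $h\in C^2_c(\R)$ and $0<s<t$, It\^o's formula gives
$$\E[h(R_t)-h(R_s)\mid\G_s]=\int_s^t\E\big[\tfrac12h''(R_\tau)+e^{B_\tau-R_\tau}h'(R_\tau)\mid\G_s\big]\,d\tau .$$
Conditioning first on $\G_\tau$ replaces $e^{B_\tau}$ by $K_1(e^{-R_\tau})/K_0(e^{-R_\tau})$. As $K_0'=-K_1$, the integrand becomes $\E[Lh(R_\tau)\mid\G_s]$.
\end{proof}

\end{document}
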